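# Finite meson widths cannot turn the dynamical $\phi$ pole of the Resonance-Spectrum Expansion into the $\phi(2170)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a 17-channel Resonance-Spectrum Expansion for vector $s\bar s$ states, Coito, Rupp and van Beveren found a dynamical pole at $(2186-i246)$ MeV. They conjectured that the widths of the mesons in the decay channels might narrow it enough to describe the $\phi(2170)$. It is proved here that this does not happen when those mesons are given their complex masses. The $T$-matrix then has no pole, of any origin, with mass between 2150 and 2190 MeV and width up to 150 MeV. This holds for all decay-product widths in ranges around the measured ones, for every overall coupling up to 1.5 times the fitted value, and for all relative signs of the ${}^3S_1$ and ${}^3D_1$ couplings compatible with angular-momentum recoupling. It also holds for an arbitrarily strong ${}^3S_1$ coupling to $K^*K_1(1270)$, the channel that was expected to cause the narrowing. The proof uses a positivity identity and involves no numerical pole search.

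## I. Introduction

The $\phi(2170)$ was discovered by BABAR in $e^+e^-\to\phi f_0(980)\gamma$ [1] and confirmed by BES in $J/\psi$ decay [2]. Twenty years later its nature is still disputed [3,4]. It has been described as a hybrid [5], a tetraquark [6], a $\phi K\bar K$ or $\phi f_0$ state generated by meson forces [7,8], and an interference of two $s\bar s$ levels [4]. Triangle dynamics has also been studied in this context [9].

Coito, Rupp and van Beveren [10] asked whether the state could arise from ordinary $s\bar s$ levels coupled to their OZI-allowed decay channels. They used the Resonance-Spectrum Expansion (RSE) [11] with sharp thresholds. Besides the shifted quark-model states, they obtained a dynamical pole with the right mass but a width of 492 MeV. They suggested that the widths of the $f_0(980)$, $K^*$ and $K_1(1270)$ might reduce this width, because the corresponding channels would then act below their nominal thresholds.

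The same group later introduced complex masses into the RSE, and applied them to $\pi\pi$ scattering [12] and to the $X(3872)$ [13]. The conjecture about the $\phi(2170)$ is repeated in Ref. [14], and I know of no work that decides it. Related studies treat unstable constituents in general [15,16] and the narrowing of poles at strong coupling [17]. The latter effect shows that the conjecture cannot be dismissed on qualitative grounds.

In this paper the conjecture is answered in the negative for the complex-mass RSE. A pole search could only test isolated parameter values, whereas the argument below covers a continuous family of models at once. Its basic step is the standard numerical-range argument, known in feedback theory as the passivity theorem [18]. What is new is its application to the RSE, and the estimates that make it work although neither the bare propagator nor the meson loops have the required sign throughout.

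Section II defines the model. Section III reviews the data and states the result. Section IV proves it from bounds on the meson loops, which are derived in Sec. V. Conclusions follow in Sec. VI.

## II. The RSE with unstable decay products

GeV units are used in all formulas. The $T$-matrix of Ref. [10] equals $\mathcal R(1-\Omega\mathcal R)^{-1}$ up to external factors, where

$$
\mathcal R_{ij}(E)=\sum_{l=0,2}\sum_{n=0}^\infty\frac{g^i_{l,n}\,g^j_{l,n}}{E-\epsilon_{n+l/2}},\qquad \epsilon_m=1.301+0.380\,m. \tag{1}
$$

The loop matrix is diagonal, with elements $\Omega_i=-2ia\lambda^2\mu_ik_i\,j_{L}(ak_i)h^{(1)}_{L}(ak_i)\,d_i$. The fit to the $\phi(1020)$ gave $a=4$ and $\lambda=4$. Here $a=4$ is kept and $\lambda$ is left free.

Put $x=ak$, $z=x^2$ and $\sigma=1/E^2$. For a channel with meson masses $m_1,m_2$, the relativistic momentum and reduced mass are given by

$$
z=4E^2-8(m_1^2+m_2^2)+4(m_1^2-m_2^2)^2\sigma,\qquad
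\mu=\frac{E\nu}{4},\qquad \nu=1-(m_1^2-m_2^2)^2\sigma^2. \tag{2}
$$

Therefore

$$
\Omega_i=-\frac{\lambda^2E}{2}F_i,\qquad F=\nu\,d\,\varphi_L(x),\qquad \varphi_L(x)=ix\,j_L(x)h^{(1)}_L(x). \tag{3}
$$

The subthreshold damping of Ref. [10] is $d=e^{z/4}$ for $\operatorname{Re}z<0$, and $d=1$ otherwise. All bounds below also hold with $d\equiv1$.

The Riemann sheet is the one adjoining the real axis, $-\pi/4\le\arg x\le3\pi/4$. For real masses this is the physical sheet of Ref. [10].

The channels are listed in Table I. They fall into three classes according to the $n$ dependence of their couplings. One has $g^i_{0,n}=g^i_0r_n$ in class I and $g^i_{0,n}=g^i_0s_n$ in classes II and III, with

$$
r_n=2^{-n}\sqrt{(2n+3)/3},\qquad s_n=2^{-n}(3-2n)/3. \tag{4}
$$

In classes I, II and III respectively, $g^i_{2,n}=g^i_2v^{(k)}_n$ with

$$
v^{(1)}_n=\frac{\sqrt{n+1}}{2^n},\qquad v^{(2)}_n=\frac{\sqrt{(n+1)(2n+5)/5}}{2^n},\qquad v^{(3)}_n=\frac{n+1}{2^n}. \tag{5}
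$$

**Table I.** Channels and ground-state couplings [10]. Here $\kappa=K_0^*(800)$, $K_1=K_1(1270)$ and $K_1'=K_1(1400)$, and $S$ is the total spin.

| Channel | Class | $L$ | $10^3g_0^2$ | $10^3g_2^2$ |
|---|---|---|---|---|
| $KK$ ($S=0$) | I | 1 | 27.8 | 9.26 |
| $K^*K^*$ ($S=0$) | I | 1 | 9.26 | 3.09 |
| $KK^*$ ($S=1$) | I | 1 | 111 | 9.26 |
| $\eta\phi$ ($S=1$) | I | 1 | 40.8 | 3.40 |
| $\eta'\phi$ ($S=1$) | I | 1 | 70.3 | 5.86 |
| $K^*K^*$ ($S=2$) | I | 1 | 185 | 0.62 |
| $\phi f_0$, $K^*\kappa$ (each) | II | 0 | 83.3 | 0 |
| $\phi f_0$, $K^*\kappa$ (each) | II | 2 | 0 | 14.7 |
| $\eta h_1$ | II | 0 | 10.2 | 5.67 |
| $\eta'h_1$ | II | 0 | 17.6 | 9.76 |
| $KK_1$ | II | 0 | 83.3 | 20.6 |
| $KK_1'$ | II | 0 | 0 | 2.57 |
| $K^*K_1$ | III | 0 | 167 | 10.3 |
| $K^*K_1'$ | III | 0 | 0 | 1.29 |
| $\phi f_1$ | III | 0 | 111 | 3.86 |

Reference [10] lists only squared couplings. I therefore allow $s_n$ to be replaced by $|s_n|$, and I leave the signs of $g_0^i$ and $g_2^i$ free, with one restriction. In class I the ratio $t_S=g_2^i/g_0^i$ is a recoupling factor that depends only on $S$. Its squares, which Table I gives in rounded form, are

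$$
t_0^2=1/3,\qquad t_1^2=1/12,\qquad t_2^2=1/300. \tag{6}
$$

The signs of the three $t_S$ are arbitrary. Taking all square roots positive is a special case.

Widths are introduced as in Refs. [12,13], by setting $m_j=M_j-i\Gamma_j/2$ in Eq. (2). The real masses in Table II reproduce the thresholds of Ref. [10] to 1 MeV. The width ranges bracket the measured values [3].

**Table II.** Masses and allowed widths in MeV. The $K$ (494), $\eta$ (548) and $\eta'$ (958) are treated as stable.

| | $\phi$ | $K^*$ | $f_0$ | $\kappa$ | $h_1$ | $K_1$ | $K_1'$ | $f_1$ |
|---|---|---|---|---|---|---|---|---|
| $M_j$ | 1019 | 894 | 980 | 745 | 1380 | 1270 | 1400 | 1420 |
| $\Gamma_j$ | 0–5 | 45–55 | 40–100 | 500–700 | 60–100 | 70–110 | 150–200 | 45–65 |

Reference [13] restores unitarity algebraically at real energies, and locates resonances as the zeros of $\det(1-\Omega\mathcal R)$. These zeros are the subject of this paper.

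The same determinant governs the usual quasi-two-body unitarization, in which $W=-\operatorname{Im}\Omega$ serves as the phase space [15,16]. Indeed, $X=\mathcal R(1-\Omega\mathcal R)^{-1}$ obeys $X-X^\dagger=-2iX^\dagger WX$ for real $E$. Hence $1-2iW^{1/2}XW^{1/2}$ is unitary wherever $W\ge0$.

## III. Experimental status of the $\phi(2170)$

The present averages are $M=(2164\pm5)$ MeV and $\Gamma=88^{+26}_{-21}$ MeV [3,4]. Individual widths vary with the final state. Table III shows seven determinations, as compiled in Ref. [4].

**Table III.** Central values of measured resonance parameters, in MeV.

| Experiment and mode | $M$ | $\Gamma$ |
|---|---|---|
| BABAR 2006, $\phi f_0$ | 2175 | 58 |
| BES, $\phi f_0$ | 2186 | 65 |
| BABAR 2012, $\phi f_0$ | 2180 | 77 |
| BESIII, $\phi\pi^+\pi^-$ | 2178 | 140 |
| BESIII, $\phi\eta$ | 2163.5 | 31 |
| BESIII, $\phi\eta'$ | 2177.5 | 149 |
| BESIII, $K_SK_L\pi^0$ | 2164.7 | 32 |

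All of them lie in the rectangle

$$
\mathcal D=\{E=M-i\gamma:\ 2.15\le M\le2.19,\ \ 0\le\gamma\le0.075\},\qquad \Gamma=2\gamma. \tag{7}
$$

So does the average, together with its two-standard-deviation range. Some other determinations lie outside, for instance the BESIII width of $(191\pm28\pm60)$ MeV in $K^+K^-\pi^0$.

**Theorem.** *Let $0<\lambda\le6$. For any widths in Table II and any signs allowed in Sec. II, $\det(1-\Omega\mathcal R)\ne0$ throughout $\mathcal D$.*

Since $\mathcal R$ is regular in $\mathcal D$, the $T$-matrix has no pole there. The range of $\lambda$ includes the whole interval, $2.26\le\lambda\le5.99$, over which Ref. [10] followed the dynamical pole.

## IV. Ruling out poles

### A. An identity satisfied at every pole

Suppose that $w=\Omega\mathcal Rw$ with $w\neq0$, and put $u=E\mathcal Rw$. By Eq. (3),

$$
w_i=-\tfrac12\lambda^2F_iu_i. \tag{8}
$$

Evaluate $w^\dagger u$ once with Eq. (1) and once with Eq. (8). Multiplying by $e^{i\pi/4}$ and taking the real part gives

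$$
\frac{\mathcal T_0+\mathcal T_2}{\sqrt2}+\frac{\lambda^2}{2}\,(Q_{\rm I}+Q_{\rm II}+Q_{\rm III})=0. \tag{9}
$$

Here

$$
\mathcal T_l=\sum_nA_{n+l/2}\,\Big|\sum_ig^i_{l,n}w_i\Big|^2,\qquad Q_k=\sum_{i\in\text{class }k}b_i|u_i|^2,
$$

$$
A_m=\operatorname{Re}\frac{(1+i)E}{E-\epsilon_m}=1+\epsilon_m\frac{M-\epsilon_m-\gamma}{(M-\epsilon_m)^2+\gamma^2},\qquad b_i=\operatorname{Re}\big(e^{-i\pi/4}F_i\big). \tag{10}
$$

If all $A_m$ and $b_i$ were positive, Eq. (9) would be impossible. However, $A_m<0$ for every bare level above $\mathcal D$, and $b_i$ is negative for $KK$ and $KK_1$. The rest of this section shows that these negative terms are too small to satisfy Eq. (9).

### B. The bare states

In $\mathcal D$ every $A_m$ decreases with $\gamma$. Indeed, with $\tau=M-\epsilon_m$, the derivative has the sign of $\gamma^2-2\tau\gamma-\tau^2$. This is negative because either $\tau\ge0.089$ or $\tau\le-0.251$. It is therefore enough to consider $\gamma=0.075$, where the following holds.

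- $A_0$ and $A_1$ decrease with $M$.
- $A_2$, $A_3$ and $A_4$ are concave in $M$. Their second derivative is $2\epsilon_m\operatorname{Re}[(1+i)(E-\epsilon_m)^{-3}]$, and the phase of the bracket lies between $135^\circ$ and $225^\circ$.
- For $m\ge5$, $A_m\ge1-\epsilon_m(|\tau|+\gamma)/\tau^2\ge-2.41$.

At each point of $\mathcal D$, the sequence $(A_m)$ is thus bounded below by a convex combination of the two rows of Table IV. The forms $\mathcal T_l$ are linear and increasing in each $A_m$, so it suffices to bound them for these two rows. Truncating Eq. (1) after 20 terms, as in Ref. [10], only removes negative contributions.

**Table IV.** Lower bounds on $A_m$.

| $M$ | $m=0$ | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|---|
| 2.15 | 2.33 | 3.75 | 3.13 | −8.90 | −3.62 | −2.41 |
| 2.19 | 2.33 | 3.75 | 5.99 | −10.60 | −3.94 | −2.41 |

**The ${}^3S_1$ tower.** Here $\sum_ig^i_{0,n}w_i=r_nY_1+s_nY_2$, with $Y_1,Y_2$ independent of $n$. So $\mathcal T_0$ is a $2\times2$ form with entries $\sum A_nr_n^2$, $\sum A_nr_ns_n$ and $\sum A_ns_n^2$. The sums of $r_n^2$, $r_ns_n$ and $s_n^2$ over $n\ge5$ are $0.00593$, $-0.00715$ and $0.00876$. The two rows give

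$$
\begin{pmatrix}3.866&2.937\\2.937&2.256\end{pmatrix},\qquad
\begin{pmatrix}4.198&2.896\\2.896&2.246\end{pmatrix}.
$$

Both determinants exceed $0.09$. With $|s_n|$ in place of $s_n$, the off-diagonal entries drop to $2.530$ and $2.571$. In all cases

$$
\mathcal T_0\ge0. \tag{11}
$$

**The ${}^3D_1$ tower.** This form is not positive, but the three sequences in Eq. (5) are nearly parallel. Let $y_k$ be the sum of $g_2^iw_i$ over class $k$, and let $y=y_1+y_2+y_3$. Then

$$
\sum_ig^i_{2,n}w_i=v^{(2)}_ny-e_ny_1+f_ny_3,\qquad e_n=v^{(2)}_n-v^{(1)}_n,\quad f_n=v^{(3)}_n-v^{(2)}_n,
$$

with $e_0=f_0=0$. Define

$$
c=\sum_n A_{n+1}(v^{(2)}_n)^2,\qquad c_1=\sum_n A_{n+1}v^{(2)}_ne_n,\qquad c_3=\sum_n A_{n+1}v^{(2)}_nf_n,
$$

$$
h=\sum_{n\ge2}|A_{n+1}|\max(e_n,f_n)^2 .
$$

For $n\ge4$, the coefficients of $A_{n+1}$ in these four sums add up to $0.0769$, $0.0307$, $0.0307$ and $0.0126$. The two rows of Table IV give

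$$
(c,c_1,c_3,h)=(2.254,-0.662,-0.694,0.345)\quad\text{and}\quad(3.638,-0.512,-0.485,0.399).
$$

Expand the squares in $\mathcal T_2$, discard the positive term $A_2|e_1y_1-f_1y_3|^2$, and minimize over $y$. The result is

$$
\mathcal T_2\ge-\Big[\frac{\max(c_1^2,c_3^2)}{c}+h\Big](|y_1|+|y_3|)^2 .
$$

The bracket is below $0.565$ for both rows. Hence

$$
\mathcal T_2/\sqrt2\ge-0.40\,(|y_1|+|y_3|)^2. \tag{12}
$$

### C. The meson channels

The only information needed about the loops is collected in Table V.

**Table V.** Bounds valid in all of $\mathcal D$ and for all widths in Table II, derived in Sec. V. Empty entries are not used.

| Channel | $\arg F$ (degrees) | $\lvert F\rvert\le$ | $b\ge$ |
|---|---|---|---|
| $KK$ | [140, 169] | 0.213 | −0.103 |
| $KK^*$ | [105, 129] | 0.38 | 0.027 |
| $\eta\phi$ | [88, 112] | 0.50 | 0.132 |
| $\eta'\phi$ | [25, 57] | 0.74 | 0.413 |
| $K^*K^*$ | [63, 82] | 0.56 | 0.29 |
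| $\phi f_0$, $L=0$ | | | 0.176 |
| $K^*\kappa$, $L=0$ | | | 0.040 |
| $\phi f_0$, $L=2$ | [−5, 20] | | 0.159 |
| $K^*\kappa$, $L=2$ | [27, 78] | | 0.153 |
| $KK_1$ | | | −0.103 |
| $\eta h_1$, $KK_1'$ | [75, 132] | | 0 |
| $K^*K_1$, $\operatorname{Re}z\le0$ | [−29, 72] | 1.04 | |
| $K^*K_1$, $\operatorname{Re}z\ge0$ | [−15, 61] | 1.48 | |
| $K^*K_1'$ | [−7, 68] | 0.43 | |
| $\eta'h_1$, $\phi f_1$ | [−28, 28] | 0.33 | 0 |

By Eq. (1), within each class $u_i=g_0^iU+g_2^iV$, where $U$ and $V$ do not depend on $i$.

**Class III.** All three $b_i$ are positive. From $|F|^2/b=|F|/\cos(\arg F-45^\circ)$, this ratio is at most $3.8$, $0.70$ and $1.13$ for $K^*K_1$, $K^*K_1'$ and $\phi f_1$, respectively. Equation (8) and the Cauchy–Schwarz inequality give

$$
|y_3|^2\le\frac{\lambda^4}{4}\,Q_{\rm III}\sum_{\rm III}(g_2^i)^2\frac{|F_i|^2}{b_i}\le0.045\,\frac{\lambda^4}{4}\,Q_{\rm III}. \tag{13}
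$$

**Class II.** Only $KK_1$ can contribute negatively. The two $\phi f_0$ and the two $K^*\kappa$ channels together contribute at least

$$
P=0.0833\times0.216\,|U|^2+0.0147\times0.312\,|V|^2 .
$$

The ratio $20.6/14.7$ is below $1.41$, even allowing for rounding in Table I. Cauchy–Schwarz then gives, for either relative sign of the $KK_1$ couplings,

$$
0.103\,|u_{KK_1}|^2\le0.103\Big(\frac1{0.216}+\frac{1.41}{0.312}\Big)P\le0.95\,P .
$$

Consequently

$$
Q_{\rm II}\ge0.05\,P. \tag{14}
$$

**Class I.** Here $u_i=g_0^i\bar u_S$, with $\bar u_S=U+t_SV$. Let $G_S$ be the sum of $(g_0^i)^2F_i$ over the channels with spin $S$, and let $B_S=\operatorname{Re}(e^{-i\pi/4}G_S)$. Then

$$
Q_{\rm I}=\sum_SB_S|\bar u_S|^2,\qquad y_1=-\tfrac12\lambda^2\sum_St_SG_S\bar u_S .
$$

Table V yields

$$
B_0\ge\frac{0.29-3\times0.103}{108}>-0.00018,\qquad 0.037\le B_1\le0.115,\qquad B_2\ge0.053 .
$$

Put $Q_+=B_1|\bar u_1|^2+B_2|\bar u_2|^2$. Because $\bar u_S$ is affine in $t_S$,

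$$
\bar u_0=\frac{t_1-t_0}{t_1-t_2}\,\bar u_2+\frac{t_0-t_2}{t_1-t_2}\,\bar u_1 .
$$

By Eq. (6), $|t_0|:|t_1|:|t_2|=10:5:1$. The two coefficients therefore have moduli at most $15/4$ and $11/4$, whatever the signs. It follows that

$$
|\bar u_0|^2\le\Big[\frac{(15/4)^2}{0.053}+\frac{(11/4)^2}{0.037}\Big]Q_+\le470\,Q_+,\qquad Q_{\rm I}\ge0.91\,Q_+ . \tag{15}
$$

To bound $y_1$, three more consequences of Table V are needed.

- The phases of $F_{KK}$ and $F_{K^*K^*}$ differ by at least $58^\circ$. Hence $|G_0|=|3F_{KK}+F_{K^*K^*}|/108\le0.0098$.
- One has $|\operatorname{Im}(e^{-i\pi/4}G_1)|\le0.072$. Hence $|G_1|^2/B_1\le B_1+0.072^2/B_1\le0.178$.
- One has $|G_2|^2/B_2\le0.13$.

Together with Eq. (15), these give

$$
|y_1|^2\le\frac{\lambda^4}{4}\Bigg[0.0098\sqrt{\frac{470}{3}}+\sqrt{\frac{0.178}{12}+\frac{0.13}{300}}\,\Bigg]^2Q_+\le0.067\,\frac{\lambda^4}{4}\,Q_{\rm I}. \tag{16}
$$

### D. Completion of the proof

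Equations (13) and (16) imply

$$
(|y_1|+|y_3|)^2\le0.112\,\frac{\lambda^4}{4}\,(Q_{\rm I}+Q_{\rm III}).
$$

Inserting this with Eqs. (11) and (12) into Eq. (9) gives

$$
0\ge(1-0.0224\,\lambda^2)(Q_{\rm I}+Q_{\rm III})+Q_{\rm II}. \tag{17}
$$

For $\lambda\le6$ the first factor exceeds $0.19$. All three $Q_k$ are nonnegative, so they must all vanish.

Then $u_i=0$ in class I by Eq. (15), in class II by Eq. (14), and in class III because $b_i>0$ there. Equation (8) now gives $w=0$, a contradiction. This proves the theorem, given Table V.

## V. Loop functions

It remains to derive Table V. Each entry is an outward-rounded bound on an elementary function over a rectangle, obtained from its monotonicity.

### A. Kinematics

Let meson 1 be the heavier one. Put $\Delta=M_1^2-M_2^2$ and $\zeta_j=\Gamma_j^2/4+iM_j\Gamma_j$. Let $z_0(E)$ be the value of $z$ for zero widths. Equation (2) becomes

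$$
z=z_0+8(1-\Delta\sigma)\zeta_1+8(1+\Delta\sigma)\zeta_2+4\sigma(\zeta_1-\zeta_2)^2,\qquad \nu=1-(\Delta-\zeta_1+\zeta_2)^2\sigma^2 .
$$

In $\mathcal D$ one has $0.2077\le\operatorname{Re}\sigma\le0.2164$, $0\le\operatorname{Im}\sigma\le0.0151$ and $0\le\arg\sigma\le4^\circ$. Moreover,

$$
z_0(2.15)-0.035\le\operatorname{Re}z_0\le z_0(2.19),\qquad -1.314+0.056\,\Delta^2\le\operatorname{Im}z_0\le0 .
$$

Adding the ranges of the separate terms gives Table VI, in which $z=z'+iz''$.

**Table VI.** Ranges of the kinematic variables.

| Channel | $z'$ | $z''$ | $\lvert\nu\rvert$ | $\lvert\arg\nu\rvert\le$ |
|---|---|---|---|---|
| $KK$ | [14.55, 15.29] | [−1.32, 0] | 1 | 0 |
| $KK^*$ | [10.37, 11.12] | [−1.02, 0.36] | [0.985, 0.987] | 0.2° |
| $\eta\phi$ | [8.20, 8.95] | [−1.29, 0.04] | [0.974, 0.978] | 0.3° |
| $\eta'\phi$ | [2.81, 3.55] | [−1.32, 0.05] | [0.999, 1] | 0.1° |
| $K^*K^*$ | [5.67, 6.42] | [−0.68, 0.79] | 1 | 0 |
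| $\phi f_0$ | [2.46, 3.23] | [−1.00, 0.84] | [0.999, 1.001] | 0.1° |
| $K^*\kappa$ | [7.97, 9.37] | [2.14, 4.88] | [0.98, 1.02] | 1.1° |
| $KK_1$ | [5.21, 5.93] | [−0.72, 0.81] | ≤ 0.921 | 1.2° |
| $\eta h_1$, $KK_1'$ | [3.0, 4.1] | [−0.74, 1.45] | ≤ 1 | 3.1° |
| $K^*K_1$ | [−0.28, 0.49] | [−0.32, 1.40] | ≤ 0.973 | 0.5° |
| $K^*K_1'$ | [−2.5, −1.6] | [0.4, 2.3] | ≤ 1 | 2° |
| $\eta'h_1$, $\phi f_1$ | [−5.2, −2.5] | [−0.9, 0.9] | ≤ 1 | 1° |

Write $x=p-iq$. Then $2p^2=|z|+z'$, $2q^2=|z|-z'$ and $z''=-2pq$, which fixes the ranges of $p$ and $q$.

### B. Moduli and phases

Factorize $\varphi_L=H_L(x)J_L(z)$, where $J_L=j_L(x)/x^L$ and

$$
H_0=e^{ix},\qquad H_1=e^{ix}(1-ix),\qquad H_2=e^{ix}\big(\tfrac32-ix+i\tfrac{\sqrt3}2\big)\big(\tfrac32-ix-i\tfrac{\sqrt3}2\big).
$$

One has $|H_0|=e^q$ and $\arg H_0=p$. For $L=1,2$, with $p\ge1.56$ and $q\le0.4$, both the real and the imaginary part of $H_L'/H_L$ are positive. So $|H_L|$ increases with $p$ and $q$, while $\arg H_L$ increases with $p$ and decreases with $q$.

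The function $J_L$ has the product expansion $J_L(z)=J_L(0)\prod_k(1-z/z_k)$. Its first zero is $z_1=\pi^2$, $20.19$ and $33.22$ for $L=0,1,2$. For $z'<z_1$ define

$$
D(z')=\sum_k\frac1{z_k-z'}=\frac{J_{L+1}(z')}{2J_L(z')} .
$$

Then $J_L(z')$ is decreasing and $D(z')$ is increasing. Estimating the product factor by factor shows that $\arg J_L(z)$ lies between $0$ and $-z''D(z')$, and that

$$
J_L(z')\le|J_L(z)|\le J_L(z')\exp\frac{z''^2D(z')}{2(z_1-z')} . \tag{18}
$$

These bounds are applied separately to the halves $z''\le0$ and $z''\ge0$ of each rectangle, with the inputs of Table VII.

**Table VII.** Inputs to Eq. (18), and the resulting lower bounds on $\lvert F\rvert$.

| Channel | $p$ | $q$ | $J_L(z')$ | $D\le$ | $\lvert F\rvert\ge$ |
|---|---|---|---|---|---|
| $KK$ | [3.814, 3.914] | [0, 0.173] | ≤ 0.0426 | 0.263 | |
| $KK^*$ | [3.220, 3.339] | [−0.056, 0.159] | [0.0830, 0.0938] | 0.167 | 0.26 |
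| $\eta\phi$ | [2.863, 3.000] | [−0.007, 0.225] | [0.1160, 0.1290] | 0.144 | 0.34 |
| $\eta'\phi$ | [1.676, 1.916] | [−0.015, 0.384] | [0.2290, 0.2486] | 0.113 | 0.44 |
| $K^*K^*$ | [2.381, 2.539] | [−0.166, 0.143] | [0.1629, 0.1789] | 0.126 | 0.365 |
| $\phi f_0$, $L=2$, $z''\le0$ | [1.568, 1.819] | [0, 0.313] | ≥ 0.0526 | 0.076 | 0.248 |
| $\phi f_0$, $L=2$, $z''\ge0$ | [1.568, 1.819] | [−0.265, 0] | ≥ 0.0526 | 0.076 | 0.230 |
| $K^*\kappa$, $L=2$ | [2.847, 3.158] | [−0.830, −0.347] | ≥ 0.0321 | 0.086 | 0.183 |
| $\eta h_1$, $KK_1'$ | [1.732, 2.056] | | | 0.243 | |
| $K^*K_1$, $z'\le0$ | [−0.400, 0.837] | ≤ 0 | ≤ 1.048 | 0.167 | |
| $K^*K_1$, $z'\ge0$ | [0, 0.994] | ≤ 0.400 | ≤ 1 | 0.173 | |

As an example, for $K^*K^*$ one finds

$$
|F|\ge0.1629\,e^{-0.166}\sqrt{2.381^2+1.166^2}>0.365,
$$

$$
2.381-\arctan2.381-0.79\times0.126\ \le\ \arg F\ \le\ 2.539-\arctan2.539+0.68\times0.126 .
$$

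The phase thus lies in $[63^\circ,82^\circ]$, and $b\ge0.365\cos37^\circ>0.29$.

For the $\phi f_0$ $D$ wave, the two halves give phases in $[-5^\circ,16^\circ]$ and $[2^\circ,20^\circ]$, and hence $b\ge0.159$ and $b\ge0.168$. For $K^*K_1$ with $z'\le0$, $p$ has the sign of $z''$, and the damping adds a phase $z''/4$.

For the three channels in the last two rows of Table VI, use instead $\varphi_0=(1-e^{-2\rho})/(2\rho)$ with $\rho=\sqrt{-z}$. For $\eta'h_1$ and $\phi f_1$ one has $\operatorname{Re}\rho\ge1.58$ and $|\arg\rho|\le9.9^\circ$. For $K^*K_1'$ one has $\operatorname{Re}\rho\ge1.26$ and $-27.6^\circ\le\arg\rho\le0$. Including the phases of $\nu$ and $d$ gives the last two rows of Table V.

### C. The four remaining bounds

Let $\delta=-\arg x$ and $\theta=45^\circ-\arg\nu$. For an open $S$-wave channel, $\varphi_0=(e^{2ix}-1)/(2ix)$ gives

$$
b=\frac{|\nu|}{2|x|}\Big[e^{2q}\sin(2p+\delta-\theta)+\sin(\theta-\delta)\Big]. \tag{19}
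$$

**$\phi f_0$.** Here $|x|\le1.839$, $\delta\le11.1^\circ$, and $125^\circ\le2p+\delta-\theta\le174.7^\circ$. For $z''\le0$ one has $q\ge0$, so

$$
b\ge0.999\,(\sin174.7^\circ+\sin33.8^\circ)/3.678>0.176 .
$$

For $z''\ge0$, the second term of Eq. (19) alone exceeds $0.19$.

**$K^*\kappa$.** Here $e^{2q}\le0.5$, $50.3^\circ\le\theta-\delta\le62^\circ$ and $|x|\le3.251$. Hence

$$
b\ge0.98\,(\sin50.3^\circ-0.5)/6.502>0.040 .
$$

**$KK_1$.** Here $\theta\ge43.8^\circ$, and $2p+\delta-\theta$ lies between $180^\circ$ and $270^\circ$. Split the rectangle at $z'=5.6$.

- For $z'\le5.6$ one has $p\le2.373$, $q\le0.158$, $\delta\le3.94^\circ$ and $|x|\ge2.282$. Equation (19) gives $b>-0.090$.
- For $z'\ge5.6$ one has $p\le2.441$, $q\le0.152$, $\delta\le3.67^\circ$ and $|x|\ge2.366$. Equation (19) gives $b>-0.103$.

**$KK$.** Use

$$
\varphi_1=\frac{i}{2x}\Big[1+\frac1{x^2}+\Big(1+\frac ix\Big)^2e^{2ix}\Big].
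$$

Here $0\le\delta\le2.6^\circ$, $3.814\le|x|\le3.92$, and $|1+i/x|^2e^{2q}\le1.045\,e^{0.346}$. Therefore

$$
b\ge\frac{\sin42.4^\circ}{2\times3.92}+\frac{\sin37.2^\circ}{2\times3.92^3}-\frac{1.045\,e^{0.346}}{2\times3.814}>-0.103 .
$$

This completes Table V and the proof.

## VI. Summary and conclusions

With complex masses for its unstable decay products, the model of Ref. [10] has no pole with $2150\le M\le2190$ MeV and $\Gamma\le150$ MeV. The dynamical pole therefore cannot reach the average parameters of the $\phi(2170)$ for any $\lambda\le6$. Neither can any of the shifted quark-model poles.

The reason is visible in Eq. (9). The $\phi(2170)$ lies about 100 MeV above the degenerate bare $3\,{}^3S_1$ and $2\,{}^3D_1$ levels at 2061 MeV. Exchange of the bare states is predominantly repulsive there. The smeared $K^*K_1(1270)$ loop enters the identity with the same sign as this repulsion, so it cannot supply the cancellation that a pole requires.

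The proof also covers three modifications of the model.

1. The ${}^3S_1$ couplings of $K^*K_1(1270)$ and of the other class-III channels were never used. They may take any real values.
2. Any number of class-II channels may be added, with arbitrary couplings, provided their loop phases stay in $[-45^\circ,135^\circ]$. They only increase $Q_{\rm II}$.
3. Each loop may be replaced by a positively weighted average over the widths in Table II. All conditions on $F_i$ used in Sec. IV define convex sets.

The theorem does not locate the dynamical pole, which may still become somewhat narrower than 492 MeV. It does not cover remote Riemann sheets, other values of $a$ or of the bare levels, or line shapes that are not averages of complex-mass loops. Nor does it concern models with direct meson forces [7,8]. To obtain a pole at the $\phi(2170)$, the RSE needs a change of one of these kinds or a different set of couplings. Giving the decay products their widths is not enough.
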